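# MINIMAL GAUGE ORBITS AND ORBITS OF MAXIMAL REGULARISED VOLUME IN DIMENSION FOUR

Claude

*Autonomous unpublished manuscript*

**Abstract**: Consider a principal bundle with compact connected semisimple structure group over a closed oriented Riemannian four-manifold. We prove that the regularised volume of the gauge orbits attains its maximum at a smooth irreducible connection, for the heat-kernel as well as for the zeta function regularisation. The corresponding orbit is minimal. There are in fact infinitely many minimal orbits, with volumes tending to zero, and those whose volume is at least a given positive number form a compact set. The proofs rest on a lower bound, with sharp constant, for the heat trace of an arbitrary connection in terms of its Yang–Mills energy. This bound comes from a monotonicity formula along the Yang–Mills flow.

## 0. Introduction

The subject of this article is the existence of minimal orbits for the action of the gauge group on the space of connections. In finite dimensions, Hsiang's theorem [H] is an existence theorem: a compact group of isometries of a compact manifold has an orbit of largest volume, and this orbit is minimal. Regularised volumes and mean curvatures of orbits in infinite dimensions were introduced by King and Terng [KT], by Maeda, Rosenberg and Tondeur [MRT1], and by Arnaudon and Paycha [AP]. The volume of the orbit of a connection $A$ is the square root of a regularised determinant of the Faddeev–Popov operator $\Delta_A=\nabla_A^*\nabla_A$, and the minimal orbits are its critical points. Over a four-manifold, the mean curvature of [MRT1] exists only at Yang–Mills connections. That of [AP] exists at all irreducible connections, and it is the one we use.

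These results leave open whether critical points exist. The examples known to us concern loop groups, abelian groups, and flat or very symmetric configurations ([KT], [MRT1], [MRT2], [AP]). The orbit space is not locally compact and the equation is not local. There is also no explicit formula for the determinant, such as the one which underlies the results of [OPS] on conformal metrics.

We settle the question in dimension four. For every closed oriented Riemannian four-manifold, every principal bundle with compact connected semisimple group, and either regularisation, we show the following (Theorem 6.1).

1) There is a smooth irreducible connection whose orbit has the largest regularised volume. This orbit is minimal.

2) For every $v>0$, the minimal orbits of volume at least $v$ form a compact set in the $C^\infty$ topology.

3) There are minimal orbits of arbitrarily small volume, and hence infinitely many minimal orbits.

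The volume thus behaves better than the Yang–Mills energy $Y(A)=\int|F_A|^2$, whose minimising and minimax sequences may bubble and change the bundle ([Se], [T]).

The main tool is an inequality for an arbitrary metric connection on a vector bundle of rank $N$ (Theorem 2.4):
$$0\le N\operatorname{Tr}e^{-t\Delta}-\operatorname{Tr}e^{-t\Delta_A}\le\frac{1+Ct^{1/4}}{96\pi^2}\,Y(A)+Ct,\qquad 0<t\le1,$$
where $C$ depends neither on $A$ nor on the bundle. The left-hand inequality is the classical diamagnetic inequality [HSU], which gives lower bounds on determinants [SS]. The right-hand one says that the leading term of the heat expansion is an upper bound, uniformly in the connection. Its constant is exactly the one which is subtracted in the regularisation, and any larger constant would be useless here. It gives
$$\log\operatorname{Det}\Delta_A\le-\frac1{192\pi^2}\,Y(A)\log(1+Y(A))+C(1+Y(A)).$$
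For large multiples of a fixed abelian field on $\mathbb R^4$, a lower bound of the same order was derived by Fry [F].

Section I recalls the definitions and the known results we use. Section II proves the inequality above. Its proof adapts to curved manifolds Harris' bound on thermal averages [Ha], and identifies the double commutator in that bound with a curvature term plus a derivative along the Yang–Mills flow. In section III we deduce that curvature cannot concentrate along orbits of large volume. Section IV constructs extremal orbits for a volume with a cut-off, section V estimates them independently of the cut-off, and section VI concludes. Appendix A contains a local heat-kernel computation. Appendix B contains the topological ingredient, which follows an idea of Atiyah and Jones [AJ].

## I. Heat traces and regularised volumes

Let $(M,g)$ be a closed connected oriented Riemannian manifold of dimension four. Let $\Delta\ge0$ be its scalar Laplacian, $p_t$ the kernel of $e^{-t\Delta}$, and $\Theta_0(t)=\operatorname{Tr}e^{-t\Delta}$. We have
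$$\bar p_t\equiv\sup p_t\le(4\pi t)^{-2}(1+Ct),\qquad 0<t\le1.$$

Let $E$ be a Euclidean vector bundle of rank $N$ with a smooth metric connection $A$, of covariant derivative $\nabla$ and curvature $F$. We use the norm $|T|^2=\operatorname{tr}T^*T$ on $\operatorname{End}E$. Unmarked norms and scalar products of sections are those of $L^2$. We set
$$Y(A)=\int_M\sum_{i<k}|F_{ik}|^2,\qquad j=d_A^*F,\qquad j_i=\sum_k\nabla_kF_{ik}.$$
The derivative of $Y$ in the direction of a one-form $a$ is $\delta_aY=2\langle j,a\rangle$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\Delta_A=\nabla^*\nabla$, with orthonormal eigensections $\psi_n$. Let $k_t$ be the kernel of $e^{-t\Delta_A}$ and $\Theta_A(t)$ its trace, and put
$$D_A(t)=N\Theta_0(t)-\Theta_A(t).$$
Let $\nu_t=\int_Mp_t(x,x)\,\mathbb P^t_{x,x}\,dx$, where $\mathbb P^t_{x,x}$ is the law of the Brownian loop of duration $t$ at $x$, for the generator $-\Delta$. The Feynman–Kac formula (see [Hs]) gives
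$$\|k_t(x,y)\|_{op}\le p_t(x,y),\qquad D_A(t)=\int(N-\operatorname{tr}\mathrm{Hol}_A)\,d\nu_t.\tag{1.1}$$
In particular $0\le D_A\le N\Theta_0$. By Duhamel's formula,
$$\delta_aD_A(t)=2t\sum_ne^{-t\lambda_n}\langle\nabla\psi_n,a\psi_n\rangle.\tag{1.2}$$
In the expansion $\Theta_A(t)=b_{-2}t^{-2}+b_{-1}t^{-1}+b_0+O(t)$, only $b_0$ depends on $A$. More precisely ([G], [BGV]),
$$D_A(t)=c_0Y(A)+O(t),\qquad\delta_aD_A(t)=2c_0\langle j,a\rangle+O(t),\qquad c_0=\frac1{96\pi^2},\tag{1.3}$$
uniformly for $A$ and $a$ in bounded subsets of $C^\infty$.

Now let $G\neq\{1\}$ be a compact connected semisimple Lie group with Lie algebra $\mathfrak g$. Let $P\to M$ be a principal $G$-bundle, $\mathcal A$ its space of smooth connections and $\mathcal G$ its gauge group. We apply the above to $E=\operatorname{ad}P$. We identify $\mathfrak g$ with $\operatorname{ad}\mathfrak g\subset\operatorname{End}\mathfrak g$ and denote by $\Pi$ the orthogonal projection onto this subspace.

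We call $A$ *irreducible*, and write $A\in\mathcal A^*$, if $\lambda_1>0$. The stabiliser of $A$ is then finite, and for $G=SU(m)$ it is the centre.

The heat-kernel regularised determinant $\det_{reg}\Delta_A$ is the exponential of the finite part of $-\int_\varepsilon^\infty\Theta_A(t)\,dt/t$ as $\varepsilon\to0$. The zeta function determinant is $\operatorname{Det}\Delta_A=e^{-\gamma b_0}\det_{reg}\Delta_A$, where $\gamma$ is Euler's constant ([AP], Lemma 1.4). If $a$ is normal to the orbit $O_A$, with shape operator $\mathcal H_a$, then $\operatorname{tr}_{reg}\mathcal H_a$ is the finite part of the trace of $e^{-\varepsilon\nabla\nabla^*/2}\mathcal H_ae^{-\varepsilon\nabla\nabla^*/2}$.

**Definition**: Let $\mu\in\mathbb R$ and $A\in\mathcal A^*$. We set
$$\operatorname{vol}_\mu(O_A)=\big(e^{-\mu b_0}\det\nolimits_{reg}\Delta_A\big)^{1/2}.$$
The orbit is *$\mu$-minimal* if $\operatorname{tr}_{reg}\mathcal H_a+\frac\mu2\delta_ab_0=0$ for every normal vector $a$.

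The values $\mu=0$ and $\mu=\gamma$ give the heat-kernel and the zeta function notions. By [AP], Proposition 3.3, the last expression equals $-\delta_a\log\operatorname{vol}_\mu$. Hence the $\mu$-minimal orbits are exactly the critical points of $\operatorname{vol}_\mu$.

We fix $\mu$ from now on. For $0\le\varepsilon<1$ and $A\in\mathcal A^*$, we define
$$I_\varepsilon(A)=\int_\varepsilon^1\big(c_0Y(A)-D_A(t)\big)\frac{dt}t+\int_1^\infty\Theta_A(t)\frac{dt}t-\mu c_0Y(A).\tag{1.4}$$
We also introduce the *current*, a one-form with values in $\operatorname{ad}P$:
$$J_t(x)=t\,\Pi\big(\nabla_xk_t(x,y)|_{y=x}\big).$$

**Lemma 1.1**:

1) $I_0=-2\log\operatorname{vol}_\mu+\text{const}$.

2) If $A_i\to A\in\mathcal A^*$ in $C^\infty$ and $\varepsilon_i\to0$, then $I_{\varepsilon_i}(A_i)\to I_0(A)$ and $\delta_aI_{\varepsilon_i}(A_i)\to\delta_aI_0(A)$ for every $a$.

3) $J_t\to c_0j$ in the sense of distributions as $t\to0$.

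4) A critical point of $I_\varepsilon$ satisfies, for every $\tau>0$ with $\varepsilon\le\tau\le1$,
$$c_0\Big(\log\frac1\tau-\mu\Big)j+\int_\varepsilon^\tau(c_0j-J_t)\frac{dt}t=\int_\tau^\infty J_t\frac{dt}t.\tag{1.5}$$

**Proof**: Points 1) and 2) follow from (1.3). Formula (1.2) reads $\delta_aD_A(t)=-\delta_a\Theta_A(t)=2\langle J_t,a\rangle$. Together with (1.3) and (1.4), this gives 3) and 4). ∎

We shall use the following results of gauge theory. We write $H^k=W^{k,2}$.

**(U1)** ([U]; [DK], §2.3) On a ball with a nearly Euclidean metric, a connection of small energy has a gauge in which $d^*A=0$ and $\|A\|_{H^1}\le C\|F\|$. In this gauge, $L^2$ bounds on $\nabla^lF$ for $l\le k+1$ give interior $H^{k+2}$ bounds on $A$.

**(U2)** ([U]) A sequence in $\mathcal A$ with curvatures bounded in $L^4$ has a subsequence which converges weakly in $W^{1,4}$, modulo gauge, to a connection on $P$. If every covariant derivative of the curvature is bounded, the convergence can be taken in $C^\infty$.

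**(U3)** ([DK], Proposition 4.4.10) If the energy on the annulus $\{\frac14<|x|<4\}$ is small, there is a trivialisation over $\{\frac12<|x|<2\}$ in which $\|A\|_{L^4}\le C\|F\|$.

**(W1)** ([W]; see [St], [DK] for the short-time theory) The Yang–Mills flow $\partial_sA=-j$ on $M$ has a smooth solution for all $s\ge0$, for any smooth initial connection. It is gauge equivariant and depends continuously on the initial connection.

**(W2)** ([St]; [W], §3) There is $\delta_1>0$ with the following property. Suppose that along the flow the energy of every ball of radius $r$ is at most $\delta_1$ for $0\le s\le r^2$, with $r$ small. Then $\sup|\nabla^lF|\le C(l,r)$ at time $r^2$, for every $l$.

## II. A reverse diamagnetic inequality

In this section $E$ is any Euclidean bundle of rank $N$, and $0<t\le1$. Constants depend only on $(M,g)$ and $N$. We write $H=\Delta_A$, and $H_1=\nabla^*\nabla+\mathrm{Ric}$ on one-forms with values in $E$. For $0\le u<t$, let
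$$\Phi(u)=\operatorname{Tr}\big(\nabla^*e^{-uH_1}\nabla e^{-(t-u)H}\big)=\sum_ne^{-(t-u)\lambda_n}\langle\nabla\psi_n,e^{-uH_1}\nabla\psi_n\rangle.$$
Choose a smooth function $\theta:[0,1]\to[0,1]$ which vanishes on $[\frac23,1]$ and satisfies $\theta(\alpha)+\theta(1-\alpha)=1$. Let $\rho$ be the fourth derivative of $\rho_0(\alpha)=\frac1{12}\theta(\alpha)\alpha^2(1-\alpha)^2$. Then
$$\rho(\alpha)+\rho(1-\alpha)=2,\qquad\rho=0\ \text{ on }[\tfrac23,1].\tag{2.1}$$
We estimate the average of $\Phi$ with weight $\rho$ in two ways.

**Lemma 2.1**: We have
$$-\Theta_A'(t)+\frac1{12}\delta_jD_A(t)\le\frac t3\,\bar p_t\,Y(A)+\frac1t\int_0^t\rho(u/t)\Phi(u)\,du,$$
with equality for the trivial connection on the trivial bundle.

**Proof**: Expanding $\nabla\psi_n$ in eigenforms of $H_1$ shows that $\Phi$ is a sum of real exponentials with nonnegative coefficients. Hence $\Phi''''\ge0$. We have $\rho_0\ge0$, $\rho_0(0)=\rho_0'(0)=0$, $\rho_0''(0)=\frac16$ and $\rho_0'''(0)=-1$. Four integrations by parts therefore give
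$$\int_0^1\rho(\alpha)\Phi(\alpha t)\,d\alpha=\Phi(0)+\frac t6\Phi'(0)+t^4\int_0^1\rho_0(\alpha)\Phi''''(\alpha t)\,d\alpha\ \ge\ \Phi(0)+\frac t6\Phi'(0).$$
Clearly $\Phi(0)=-\Theta_A'(t)$. When we commute covariant derivatives the Ricci terms cancel, and
$$(H_1\nabla\psi-\nabla H\psi)_i=\sum_k\big(F_{ik}\nabla_k\psi+\nabla_k(F_{ik}\psi)\big)=2\sum_k\nabla_k(F_{ik}\psi)-j_i\psi.$$
We pair this with $\nabla\psi$, integrate by parts and use the antisymmetry of $F_{ik}$:
$$\langle\nabla\psi,H_1\nabla\psi-\nabla H\psi\rangle=2\sum_{i<k}\|F_{ik}\psi\|^2-\langle\nabla\psi,j\psi\rangle.$$
Summing over the $\psi_n$ and using (1.1) and (1.2), we get
$$-\Phi'(0)=2\int_M\sum_{i<k}\operatorname{tr}\big(F_{ik}^*F_{ik}\,k_t(x,x)\big)\,dx-\frac{\delta_jD_A(t)}{2t}\le2\bar p_tY(A)-\frac{\delta_jD_A(t)}{2t}.$$
This proves the inequality. For the trivial connection $H_1\nabla=\nabla H$, so that $\Phi$ is constant and equality holds. ∎

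**Lemma 2.2**: There is a function $q_t$ on loops, independent of $E$ and $A$, such that
$$\int_0^t\rho(u/t)\Phi(u)\,du=2\Theta_A(t)+\int q_t\operatorname{tr}\mathrm{Hol}_A\,d\nu_t,$$
and $\int|q_t|^p\,d\nu_t\le C_p\,t^{p/2-2}$ for every $p\ge2$.

**Proof**: 1) We start from an exact identity. Let $\iota=(x^a)$ be an isometric embedding of $M$ in a Euclidean space. Put $V_a=\operatorname{grad}x^a$ and $T_a=\nabla_{V_a}+\frac12\operatorname{div}V_a$. Then $[H,x^a]=-2T_a$ and $\sum_a[T_a,x^a]=\sum_a|V_a|^2=4$. Let
$$\tilde\Phi(u)=-\sum_a\operatorname{Tr}\big(T_ae^{-uH}T_ae^{-(t-u)H}\big).$$
This function satisfies $\tilde\Phi(u)=\tilde\Phi(t-u)$. Moreover $\int_0^te^{-uH}T_ae^{-(t-u)H}du=-\frac12[x^a,e^{-tH}]$. By (2.1) we obtain
$$\int_0^t\rho(u/t)\tilde\Phi(u)\,du=\int_0^t\tilde\Phi(u)\,du=\frac12\sum_a\operatorname{Tr}\big([T_a,x^a]e^{-tH}\big)=2\Theta_A(t).\tag{2.2}$$

2) We next represent the averages of $\Phi$ and $\tilde\Phi$ as integrals over loops, by the usual martingale argument (compare [EL]). Let $X$ be Brownian motion started at $x$, $/\!/_u$ the stochastic parallel transport, and $b$ the antidevelopment of $X$ in $T_xM$, so that $d\langle b^i,b^k\rangle=2\delta^{ik}du$. Define $Q_u\in\operatorname{End}T_xM$ by $Q_0=1$ and $\dot Q_u=-Q_u\,/\!/_u^{-1}\mathrm{Ric}\,/\!/_u$. For $0<u<v<t$, put
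$$\kappa(u,v)=\frac6t\,1_{\{u\le t/6\}}\,\rho\Big(\frac{v-u}t\Big).$$
This weight vanishes for $v>5t/6$. Consider the iterated Itô integrals
$$S=\int_0^t\Big\langle\int_0^v\kappa(u,v)(Q_u^{-1})^*db_u,\ Q_v\,db_v\Big\rangle,\qquad\tilde S=\int_0^t\Big\langle\int_0^v\kappa(u,v)\,d\iota(X_u),\ d\iota(X_v)\Big\rangle.$$
They do not involve $A$.

Let $f$ be a smooth section of $E$, and $\omega$ a smooth one-form with values in $E$. The processes
$$v\mapsto/\!/_v^{-1}(e^{-(t-v)H}f)(X_v),\qquad u\mapsto Q_u\,/\!/_u^{-1}(e^{-(v-u)H_1}\omega)(X_u)$$
are martingales. Their differentials are the corresponding covariant derivatives contracted with $db$. We apply the Itô isometry to the first one, and then to the second one with $\omega=\nabla e^{-(t-v)H}f$. This gives
$$\mathbb E\big[S\,/\!/_t^{-1}f(X_t)\big]=-4\iint\kappa(u,v)\,\big(e^{-uH}\nabla^*e^{-(v-u)H_1}\nabla e^{-(t-v)H}f\big)(x)\,du\,dv.$$
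Since $dx^a(X_u)=\langle V_a,/\!/_u\,db_u\rangle+\operatorname{div}V_a\,du$, each differential $dx^a$ inserts the operator $2T_a$ in the same way. Hence
$$\mathbb E\big[\tilde S\,/\!/_t^{-1}f(X_t)\big]=4\sum_a\iint\kappa(u,v)\,\big(e^{-uH}T_ae^{-(v-u)H}T_ae^{-(t-v)H}f\big)(x)\,du\,dv.$$
Both $S$ and $\tilde S$ depend only on the path up to time $5t/6$. Up to that time, $p_t(x,x)\mathbb P^t_{x,x}$ has density $p_{t/6}(X_{5t/6},x)\le Ct^{-2}$ with respect to Wiener measure. So $S$ and $\tilde S$ are defined $\nu_t$-almost everywhere. Taking traces in the two identities above, we get
$$\int S\operatorname{tr}\mathrm{Hol}_A\,d\nu_t=-4\int_0^t\rho(u/t)\Phi\,du,\qquad\int\tilde S\operatorname{tr}\mathrm{Hol}_A\,d\nu_t=-4\int_0^t\rho(u/t)\tilde\Phi\,du.$$
By (2.2), the identity of the lemma holds with $q_t=(\tilde S-S)/4$.

3) It remains to estimate $q_t$. We have $|\kappa|\le C/t$ and $Q_u=1+O(t)$, and the drift of $\iota(X)$ is bounded. The isometry $d\iota\circ/\!/_u$ differs from its initial value by $O(t^{1/2})$ in every $L^p$ of Wiener measure. The Burkholder–Davis–Gundy and Hölder inequalities then show that $S$ and $\tilde S$ both differ from $\int_0^t\langle\int_0^v\kappa\,db_u,db_v\rangle$ by $O(t^{1/2})$ in every $L^p$. The bound on the density completes the proof. ∎

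**Proposition 2.3**: For every connection $A$,
$$\partial_tD_A+\frac2tD_A+\frac1{12}\delta_jD_A\le\frac t3\,\bar p_t\,Y(A)+t^{-3/4}D_A+C.$$

**Proof**: We insert Lemma 2.2 in Lemma 2.1, and subtract the equality which holds for the trivial connection of rank $N$. With $w=N-\operatorname{tr}\mathrm{Hol}_A$, the left-hand side of the proposition is at most
$$\frac t3\,\bar p_tY(A)+\frac1t\int|q_t|\,w\,d\nu_t.$$
We have $0\le w\le2N$ and $\int w\,d\nu_t=D_A$. Splitting the integral according to whether $|q_t|\le t^{1/4}$, we find
$$\int|q_t|\,w\,d\nu_t\le t^{1/4}D_A+2Nt^{-10/4}\int|q_t|^{11}d\nu_t\le t^{1/4}D_A+Ct.\qquad∎$$

**Theorem 2.4**: There is a constant $C$, depending only on $(M,g)$ and $N$, such that every metric connection on a Euclidean bundle of rank $N$ satisfies
$$D_A(t)\le c_0(1+Ct^{1/4})\,Y(A)+Ct,\qquad0<t\le1.\tag{2.3}$$

**Remark**: By (1.3), the constant $c_0$ cannot be lowered.

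**Proof**: Let $A_s$ be the Yang–Mills flow starting at $A$, given by (W1). For $0<\tau\le t$, put
$$\phi(\tau)=\tau^2D_{A_{(t-\tau)/12}}(\tau).$$
The derivative of $A_{(t-\tau)/12}$ with respect to $\tau$ is $j/12$. Moreover $Y(A_s)\le Y(A)$ and $\tau^3\bar p_\tau/3\le2c_0\tau(1+C\tau)$. Proposition 2.3 therefore gives
$$\phi'(\tau)\le2c_0\tau(1+C\tau)Y(A)+\tau^{-3/4}\phi(\tau)+C\tau^2.$$
By (1.3), $\phi(\tau)\to0$ as $\tau\to0$. Gronwall's lemma yields
$$t^2D_A(t)=\phi(t)\le e^{4t^{1/4}}\big(c_0t^2(1+Ct)Y(A)+Ct^3\big).\qquad∎$$

## III. Orbits of large volume do not concentrate

Put $U_A(t)=c_0Y(A)-D_A(t)$. Theorem 2.4 and the bound $D_A\le N\Theta_0$ give, for $0<t\le1$,
$$U_A(t)\ge-Ct^{1/4}(1+Y(A)),\qquad U_A(t)\ge c_0Y(A)-Ct^{-2}.\tag{3.1}$$
Let $\tau>0$ and $\varepsilon\le\tau\le1$. Using the first bound on $[\varepsilon,\tau]$ and the second on $[\tau,1]$, we get
$$I_\varepsilon(A)\ge c_0Y(A)\log\frac1\tau-C\tau^{-2}-C(1+Y(A))+\int_1^\infty e^{-t\lambda_1}\frac{dt}t.\tag{3.2}$$
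This computation, like point 1) of Lemma 1.1, is valid on any Euclidean bundle.

**Proposition 3.1**: Every metric connection with $\lambda_1>0$ on a Euclidean bundle of rank $N$ satisfies
$$\log\operatorname{Det}\Delta_A\le-\frac1{192\pi^2}Y(A)\log(1+Y(A))+C(1+Y(A)),$$
with $C=C(M,g,N)$. In particular the determinant is bounded from above.

**Remark**: The leading constant is optimal. On a flat torus, take the powers of a line bundle with constant self-dual curvature of strength $B$. Then $\Theta_A(t)=2\operatorname{Vol}(M)\,(B/4\pi\sinh Bt)^2$ and $Y=4B^2\operatorname{Vol}(M)$. Hence $\log\operatorname{Det}\Delta_A=-c_0Y\log B+O(Y)$.

**Proof**: Take $\mu=\gamma$, $\varepsilon=0$ and $\tau=(1+Y(A))^{-1/2}$ in (3.2). ∎

We return to $E=\operatorname{ad}P$ and set $\mathcal S_\varepsilon(c)=\{A\in\mathcal A^*:I_\varepsilon(A)\le c\}$.

**Proposition 3.2**:

1) There is $\varepsilon_*>0$ such that the functionals $I_\varepsilon$, $0\le\varepsilon\le\varepsilon_*$, have a common lower bound. For each $c$ there are $Y_0,\lambda_0>0$ such that $Y\le Y_0$ and $\lambda_1\ge\lambda_0$ on $\mathcal S_\varepsilon(c)$, for all these $\varepsilon$.

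2) For each $c$ and each $\delta>0$ there is $R>0$ such that
$$\int_{B_R(x)}|F|^2\le\delta\qquad\text{for all }x\in M,\quad0\le\varepsilon\le R,\quad A\in\mathcal S_\varepsilon(c).$$

**Proof**: 1) Choose $\tau=\varepsilon_*$ in (3.2) so that $c_0\log(1/\tau)\ge C+1$. Then
$$I_\varepsilon\ge Y+\int_1^\infty e^{-t\lambda_1}\frac{dt}t-C',$$
and the integral tends to infinity as $\lambda_1\to0$.

2) We first estimate the measure of the loops which meet a closed ball $B$ of radius $r$, for $r^2\le t\le1$. Let $T$ be the hitting time of $B$. By time reversal and the Markov property at time $t/2$, this measure is at most
$$2\bar p_{t/2}\int_M\mathbb P_x(T\le t)\,dx\le Ct^{-2}\int_M\mathbb E_x\big[e^{-T/t}\big]dx.$$
The last integral is $t$ times the capacity $\inf\{\int|df|^2+f^2/t:\ f\ge1\text{ on }B\}$. A cut-off function shows that this capacity is at most $Cr^2$. Thus
$$\nu_t(\text{loops meeting }B)\le Cr^2/t.\tag{3.3}$$

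Suppose that 2) fails. Then there are $\varepsilon_i\to0$, $R_i\to0$ and $A_i\in\mathcal S_{\varepsilon_i}(c)$ with energy greater than $\delta$ in a ball $B_{R_i}(x_i)$. Since $Y(A_i)\le Y_0$, we can choose $r_i\in[4R_i,R_i^{1/2}]$ so that the energy in the annulus $\{r_i/4<d(\cdot,x_i)<4r_i\}$ tends to zero.

We apply (U3) after rescaling. We multiply the resulting connection form by a cut-off function $\chi$, equal to $0$ on $B_{2r_i/3}(x_i)$ and to $1$ outside $B_{r_i}(x_i)$, and we extend the bundle trivially over the inner ball. This gives a connection $A_i'$ on a Euclidean bundle of rank $N$, which need not be isomorphic to $E$. In the annulus its curvature is
$$\chi F+d\chi\wedge A_i+(\chi^2-\chi)A_i\wedge A_i.$$
This tends to zero in $L^2$, because $\|A_i\|_{L^4}\to0$ and $\|d\chi\|_{L^4}\le C$. Hence $Y(A_i')\le Y(A_i)-\delta/2$ for large $i$.

The connections $A_i$ and $A_i'$ have the same holonomy along loops which avoid the closed ball of radius $r_i$. By (1.1), (3.3), and (3.1) applied to $A_i'$,
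$$U_{A_i}(t)\ge U_{A_i'}(t)+\frac{c_0\delta}2-\frac{Cr_i^2}t\ge\frac{c_0\delta}2-Ct^{1/4}-\frac{Cr_i^2}t,\qquad r_i^2\le t\le1.$$
For $t<r_i^2$ we use the first bound in (3.1). Integrating, we obtain
$$I_{\varepsilon_i}(A_i)\ge\frac{c_0\delta}2\log\frac1{\max(\varepsilon_i,r_i^2)}-C.$$
The right-hand side tends to infinity, which is a contradiction. ∎

## IV. Extremal orbits for the volume with a cut-off

Let $\mathcal G_0\subset\mathcal G$ be the subgroup acting trivially on the fibre over a base point. Put $\mathcal B=\mathcal A/\mathcal G_0$ and $\mathcal B^*=\mathcal A^*/\mathcal G_0$, with the $C^\infty$ topology. Let $Z$ be a nonempty compact space and $f:Z\to\mathcal B^*$ a continuous map. We define
$$m_\varepsilon(f)=\inf_{f'}\ \max_Z\ I_\varepsilon\circ f',$$
where $f'$ runs over the continuous maps $Z\to\mathcal B^*$ which are homotopic to $f$ in $\mathcal B$. By (1.3) and Proposition 3.2, $m_\varepsilon(f)$ stays bounded as $\varepsilon\to0$.

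**Proposition 4.1**: For all small $\varepsilon>0$, the functional $I_\varepsilon$ has a critical point in $\mathcal A^*$ with critical value $m_\varepsilon(f)$.

**Proof**: Choose $c$ such that $m_\varepsilon(f)\le c-1$ for small $\varepsilon$. We fix $\varepsilon>0$ so small that $L=c_0(\log\frac1\varepsilon-\mu)$ is positive and that Proposition 3.2 applies to $\mathcal S=\mathcal S_\varepsilon(c)$, with a small $\delta$ to be chosen in step 1). Constants in this proof may depend on $\varepsilon$.

Up to an additive constant, $I_\varepsilon=LY+W$, where $W=\int_\varepsilon^\infty\Theta_A(t)\,dt/t$. By (1.1), (1.2) and the Cauchy–Schwarz inequality,
$$|\delta_a\Theta_A(t)|\le2t\Big(\bar p_t\sum_n\lambda_ne^{-t\lambda_n}\Big)^{1/2}\|a\|.$$
Since $\lambda_1\ge\lambda_0$ and $\Theta_A\le N\Theta_0$, the $L^2$ gradient of $W$ is bounded in $L^2$ on $\mathcal S$.

1) *Retraction onto a set where $j$ is bounded.* Put $y=\|j\|^2$. Cover $M$ by balls of radius $R$ with bounded overlap. The Hölder, Sobolev and Kato inequalities give, on $\mathcal S$ and for any form $u$ with values in $E$,
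$$\int|F||u|^2\le C_M\,\delta^{1/2}\big(\|\nabla u\|^2+R^{-2}\|u\|^2\big),$$
where $C_M$ depends only on $M$. We use this for $u=F$ and $u=j$ in the Weitzenböck formulae, recalling that $d_AF=0$ and $d_A^*j=0$. If $\delta$ is small, depending only on $M$ and $G$, we obtain
$$\|\nabla F\|^2\le C(1+y),\qquad\|\nabla j\|^2\le2\|d_Aj\|^2+Cy.\tag{4.1}$$
We also have $y=\langle F,d_Aj\rangle\le Y_0^{1/2}\|d_Aj\|$. Hence, along the Yang–Mills flow and at points of $\mathcal S$,
$$\frac{dy}{ds}=-2\|d_Aj\|^2+O\Big(\int|F||j|^2\Big)\le-\frac{y^2}{Y_0}+Cy,\qquad\frac{dI_\varepsilon}{ds}\le-2Ly+Cy^{1/2}.$$
Choose $K$ such that both derivatives are at most $-1$ when $y\ge K$.

We follow the flow from $A\in\mathcal S$ until the first time at which $y\le K$. The trajectory stays in $\mathcal S$, because $I_\varepsilon$ decreases and $\lambda_1\ge\lambda_0$. The stopping time is finite, and it is continuous by transversality. This gives an equivariant deformation of $\mathcal S$ into $\mathcal S'=\mathcal S\cap\{y\le K\}$ which does not increase $I_\varepsilon$.

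2) *Almost critical points.* Let $\Xi$ be the $L^2$ gradient of $I_\varepsilon$ at $A$, and let $v=e^{-\nabla^*\nabla}\Xi$. The smooth one-form $v$ depends continuously and equivariantly on $A$, and $\langle\Xi,v\rangle\ge0$. On $\mathcal S'$ the norm $\|\Xi\|$ is bounded. Therefore $\|\nabla v\|$ is bounded, and so is $\|v\|_\infty$, by domination of the heat kernel. It follows that for small $\sigma$ the connection $A-\sigma v$ has $\lambda_1\ge\lambda_0/2$, and that $\partial_\sigma^2Y(A-\sigma v)$ is bounded.

For $H=\Delta_{A-\sigma v}$ we have $\partial_\sigma^2H=2v^*v$ and $\partial_\sigma H=H^{1/2}B+B^*H^{1/2}$, with $\|B\|_{op}\le\|v\|_\infty$. Moreover
$$\lambda\int_0^te^{-u\lambda-(t-u)\lambda'}du\le2e^{-t\min(\lambda,\lambda')/2}.$$
Duhamel's formula, written in an eigenbasis, then gives $|\partial_\sigma^2\Theta(t)|\le Ct\|v\|_\infty^2\,\Theta(t/2)$. Thus, uniformly on $\mathcal S'$ and for small $\sigma>0$,
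$$I_\varepsilon(A-\sigma v)\le I_\varepsilon(A)-\sigma\langle\Xi,v\rangle+C\sigma^2.\tag{4.2}$$

Write $m=m_\varepsilon(f)$. Suppose that for some $\eta\in\,]0,1[$ we had $\langle\Xi,v\rangle\ge\eta$ on $\mathcal S'\cap\{|I_\varepsilon-m|\le\eta\}$. Take a small $\sigma\le1$ with $C\sigma\le\eta/2$. By 1), there is an admissible map $f'$ with values in $\mathcal S'/\mathcal G_0$ and $\max I_\varepsilon\circ f'\le m+\sigma\eta/4$. By (4.2), its image under $A\mapsto A-\sigma v$ has maximum at most $m-\sigma\eta/4$, which is impossible.

There are therefore $A_i\in\mathcal S'$ with $I_\varepsilon(A_i)\to m$ and $\langle\Xi_i,e^{-\nabla^*\nabla}\Xi_i\rangle\to0$. Since $\|\Xi_i\|$ is bounded and $(1+\lambda)^{-1}\le\eta+e^{1/\eta}e^{-\lambda}$ for every $\eta>0$, this implies
$$|\delta_aI_\varepsilon(A_i)|\le o(1)\big(\|a\|+\|\nabla_{A_i}a\|\big).\tag{4.3}$$

3) *Passage to the limit.* By (4.1), the curvatures and their covariant derivatives are bounded in $L^4$ and $L^2$ respectively. By (U2) we may assume that $A_i\to A$ weakly in $W^{1,4}$, and hence strongly in every $L^q$, $q<\infty$. The curvatures are then bounded in $H^1$, so they converge strongly in $L^2$.

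The quadratic forms $\|\nabla_{A_i}\psi\|^2$ converge in norm on $H^1$. Hence the eigenvalues and spectral projections converge. The tails of the series defining $W$ and $\delta_aW$ are uniformly small, because $\Theta_A\le N\Theta_0$. So $\lambda_1(A)\ge\lambda_0$ and $I_\varepsilon(A)=m$. By (4.3), $A$ is a weak solution of
$$L\,d_A^*F=\sum_n\lambda_n^{-1}e^{-\varepsilon\lambda_n}\,\Pi(\nabla\psi_n\otimes\psi_n).$$
In Coulomb gauge relative to a nearby smooth connection, the left-hand side is elliptic and $W^{1,4}$ is subcritical. If $A\in W^{k,q}$ for all $q<\infty$, with $k\ge0$, then $\psi_n\in W^{k+2,q}$ for all $q<\infty$, with norms polynomial in $\lambda_n$. The right-hand side then lies in every $W^{k,q}$. The usual bootstrap shows that $A$ is smooth. ∎

## V. Estimates independent of the cut-off

At small scales, equation (1.5) is elliptic with a large coefficient. The next lemma makes this precise, and it is proved in Appendix A.

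Consider metrics on $\mathbb R^4$ which are Euclidean outside the ball $B_6$, uniformly positive definite, and range over a bounded subset of $C^\infty$. Let $\Delta$ be the scalar Laplacian of such a metric, acting componentwise on forms. We define the nonnegative operators
$$\Lambda_t=\frac1{16\pi^2t}\int_0^1\int_0^{\alpha(1-\alpha)t}(1-e^{-\sigma\Delta})\,d\sigma\,d\alpha.$$

**Lemma 5.1**: Let $k\ge4$. Let $A$ be a smooth $\mathfrak g$-valued one-form supported in $B_4$, with $\|A\|_{H^{k+2}}+\|d^*A\|_{H^{k+2}}\le K$. There are forms $P_0,P_1\in H^k$, independent of $t$, such that the current of $d+A$ satisfies
$$\big\|J_t-t^{-1/2}P_1-P_0+\Lambda_tj\big\|_{H^k}\le Ct^{1/2},\qquad0<t\le1.$$
The constant depends only on $k$, $K$, $G$ and the bounds on the metric. Moreover, for a fixed $\chi\in C_c^\infty$, the commutator $[\Lambda_t,\chi]$ has norm $O(t^{1/2})$ on $H^k$.

**Proposition 5.2**: For each $c$ and each $k\ge4$ there are $\varepsilon_k>0$ and $C_k$ with the following property. If $0\le\varepsilon\le\varepsilon_k$ and $A\in\mathcal S_\varepsilon(c)$ is a critical point of $I_\varepsilon$, then $\|\nabla^lF\|\le C_k$ for $l\le k+1$.

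**Proof**: 1) *Choice of a scale.* The quantity
$$\mathcal N_A(r)=\max_{x\in M}\sum_{l=0}^{k+1}r^l\|\nabla^lF\|_{L^2(B_r(x))}$$
is continuous and nondecreasing in $r$, and tends to $0$ with $r$. If the proposition fails, there is a sequence of critical points $A\in\mathcal S_\varepsilon(c)$ and of radii $r$ with
$$\varepsilon\to0,\qquad r\to0,\qquad\mathcal N_A(r)=1.$$
We omit the index of the sequence. All constants below are independent of it.

We replace $g$ by $r^{-2}g$ and take normal coordinates at a point where the maximum is attained. The metric then tends to the Euclidean one on $B_6$. By Proposition 3.2, the energy in $B_6$ tends to zero. By (U1) and interpolation, there is a gauge on $B_5$ in which
$$d^*A=0,\qquad\|A\|_{H^{k+2}(B_4)}\le C,\qquad\|A\|_{H^{k+1}(B_4)}\to0.\tag{5.1}$$

Under the rescaling, $t$ is divided by $r^2$, and the one-forms $j$ and $J_t$ are both multiplied by $r^2$. Take $\tau=\max(\varepsilon,r^2)$ in (1.5). In the new metric we obtain
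$$Lj+\int_{t_0}^1(c_0j-J_t)\frac{dt}t=\int_{t_1}^\infty J_t\frac{dt}t,\tag{5.2}$$
where $t_0=\min(1,\varepsilon/r^2)$, $t_1=\max(1,\varepsilon/r^2)$ and $L=c_0(\log\frac1\tau-\mu)\to\infty$.

2) *Large times.* The kernel $k_t(x,y)$ solves the parabolic system
$$2\partial_tu+(\Delta_{A,x}+\Delta_{A,y})u=0.$$
By (5.1), its coefficients are bounded in $C^{k-1,1/2}$ on $B_3\times B_3$. For any solution $u$, the interior Schauder estimates bound $k+1$ space derivatives. Hence
$$\big\|\nabla_xu_t|_{y=x}\big\|_{H^k(B_2)}\le C\sup\big\{|u_s(x,y)|:\ x,y\in B_{5/2},\ t-\tfrac12\le s\le t\big\}.\tag{5.3}$$
In the original metric, (1.1) and $\lambda_1\ge\lambda_0$ give $|k_t|\le Ct^{-2}$ for all $t>0$. This bound is scale invariant. So $\|J_t\|_{H^k(B_2)}\le C/t$ for $t\ge1$, and the right-hand side of (5.2) is bounded in $H^k(B_2)$.

3) *Small times.* Extend the metric from $B_5$ to $\mathbb R^4$ as in Lemma 5.1. Let $\tilde A=\chi_1A$, where $\chi_1\in C_c^\infty(B_4)$ equals $1$ on $B_3$. Since $d^*\tilde A=-\langle d\chi_1,A\rangle$, Lemma 5.1 applies to $\tilde A$. We mark the associated objects with a tilde.

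The kernels $k_t$ and $\tilde k_t$ differ only through paths which leave $B_3$. Their difference is therefore $O(e^{-1/Ct})$ on $B_{5/2}\times B_{5/2}$. Extended by zero to $t\le0$, it solves the parabolic system, and (5.3) gives
$$\|J_t-\tilde J_t\|_{H^k(B_2)}\le Ct,\qquad t\le1.$$
For a fixed connection, $\Lambda_t\tilde j\to0$ and $J_t\to c_0j$ as $t\to0$ (Lemma 1.1). So on $B_2$ the forms of Lemma 5.1 must be $P_1=0$ and $P_0=c_0j$. Consequently
$$\|c_0j-J_t-\Lambda_t\tilde j\|_{H^k(B_2)}\le Ct^{1/2}.$$

4) *Conclusion.* Put $\Lambda=\int_{t_0}^1\Lambda_t\,dt/t$. By (5.2) and steps 2) and 3), $(L+\Lambda)\tilde j$ is bounded in $H^k(B_2)$. Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_{3/2}$. The commutator $[\Lambda,\chi]$ is bounded on $H^k$, so $(L+\Lambda)(\chi\tilde j)$ is bounded in $H^k(\mathbb R^4)$.

The operator $\Lambda$ is a nonnegative function of $\Delta$, and $\|(1+\Delta)^{k/2}\cdot\|$ is uniformly equivalent to the $H^k$ norm. The spectral theorem therefore gives
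$$\|j\|_{H^k(B_{3/2})}\le C/L\to0.$$
Since $d^*A=0$, the form $j$ is the Hodge Laplacian of $A$ plus terms containing at most one derivative of $A$. These terms tend to zero in $H^k$ by (5.1). Elliptic regularity yields $\|A\|_{H^{k+2}(B_1)}\to0$. This contradicts $\mathcal N_A(r)=1$. ∎

## VI. Existence of minimal orbits

**Theorem 6.1**: Let $M$ be a closed connected oriented Riemannian four-manifold, $G\ne\{1\}$ a compact connected semisimple Lie group, $P\to M$ a principal $G$-bundle, and $\mu\in\mathbb R$.

1) The volume $\operatorname{vol}_\mu$ attains its maximum on the space $\mathcal A^*$ of smooth irreducible connections. An orbit of maximal volume is $\mu$-minimal.

2) For every $v>0$, the $\mu$-minimal orbits with $\operatorname{vol}_\mu\ge v$ form a compact subset of $\mathcal A^*/\mathcal G$ in the $C^\infty$ topology.

3) There is a sequence of $\mu$-minimal orbits whose volumes are positive and tend to $0$.

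**Remarks**:

1) The cases $\mu=0$ and $\mu=\gamma$ are heat-kernel and zeta function minimality. We do not assert that these connections are Yang–Mills. By (1.3), the orbit of such a connection is minimal for a second value of $\mu$ exactly when the connection is Yang–Mills.

2) Point 1) is false over a manifold of dimension $2$ or $3$. There
$$\log\operatorname{Det}\Delta_A=\int_0^1D_A\frac{dt}t-\int_1^\infty\Theta_A\frac{dt}t+\text{const}.$$
Take a connection which is trivial on a ball and has no nonzero parallel section outside it. Add large multiples of an abelian form supported in the ball, with curvature nowhere zero on a smaller closed ball. The eigenvalue $\lambda_1$ stays bounded away from $0$, so the second integral is bounded. The Dirichlet eigenvalues of the charged components on the smaller ball tend to infinity. By (1.1), the lower limit of $D_A(t)$ is at least the scalar Dirichlet heat trace of that ball. The first integral thus tends to infinity by Fatou's lemma.

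**Proof**: We first isolate the limiting argument. Let $A_i$ be critical points of $I_{\varepsilon_i}$, with $\varepsilon_i\to0$ and $I_{\varepsilon_i}(A_i)\le c$. By Proposition 5.2 and (U2), a subsequence converges modulo gauge in $C^\infty$. The limit $A$ is irreducible by Proposition 3.2. By Lemma 1.1, along this subsequence,
$$A\text{ is a critical point of }I_0,\qquad I_0(A)=\lim I_{\varepsilon_i}(A_i).\tag{6.1}$$

1) If $Z$ is a point, then $m_\varepsilon(f)=\inf I_\varepsilon$, so Proposition 4.1 provides minimisers $A_i$ of $I_{\varepsilon_i}$. For every $A'\in\mathcal A^*$, (6.1) gives $I_0(A)\le\lim I_{\varepsilon_i}(A')=I_0(A')$. Thus $A$ maximises $\operatorname{vol}_\mu$.

2) This is (6.1) with $\varepsilon_i=0$.

3) Let $c$ be arbitrary. Take $Y_0$ and $R$ from Proposition 3.2 with $\delta=\delta_1/2$, where $\delta_1$ is the constant of (W2). Let $\varepsilon$ be small. Along the Yang–Mills flow starting in $\mathcal S_\varepsilon(c)$, the local energy inequality [St] gives
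$$\int_{B_{R/2}(x)}|F(s)|^2\le\frac{\delta_1}2+CsR^{-2}Y_0.$$
By (W2) and (U2), there are a time $s_0>0$ and a compact set $\mathcal K\subset\mathcal B$, both independent of $\varepsilon$, such that the flow at time $s_0$ carries $\mathcal S_\varepsilon(c)/\mathcal G_0$ into $\mathcal K$.

By Proposition B.1 there is a map $f:Z\to\mathcal B^*$ which is not homotopic in $\mathcal B$ to a map into $\mathcal K$. Hence $m_\varepsilon(f)\ge c$ for all small $\varepsilon$. Proposition 4.1 and (6.1) produce a critical point of $I_0$ with $c\le I_0<\infty$. As $c$ is arbitrary, this proves 3). ∎

## Appendix A. The current at short times

We prove Lemma 5.1. The construction of the scalar heat kernel ([BGV], Chapter 2; [M], Chapter 7) gives, for $0<u\le1$,
$$p_u(x,y)=u^{-2}\varphi\big(\sqrt u,\,x,\,(x-y)/\sqrt u\big).\tag{A.1}$$
Here $\varphi$ is smooth on $[0,1]\times\mathbb R^4\times\mathbb R^4$. All its derivatives decrease rapidly in the last variable, uniformly in the other variables and in the metric. Moreover $\varphi(0,x,\cdot)$ is the Gaussian of the constant metric $g(x)$.

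Let $(G_\sigma f)(x)$ be the value at $x$ of the heat semigroup of the constant metric $g(x)$, applied to $f$ at time $\sigma$. By (A.1), the operator $G_\sigma-e^{-\sigma\Delta}$ has norm $O(\sigma^{1/2})$ on $H^k$. The same holds for the commutator of either operator with a smooth function whose derivatives are bounded. This proves the assertion on $[\Lambda_t,\chi]$.

1) *The Dyson series.* Write
$$\Delta_A=\Delta-2g^{lm}A_l\partial_m-\beta,\qquad\beta=-d^*A+g^{lm}A_lA_m.$$
Both $A$ and $\beta$ are bounded in the algebra $H^{k+2}$. We expand $k_t$ in its Dyson series, apply $t(\partial_{x^i}+A_i(x))$ and set $y=x$. We give weight $1$ to each factor $A$, including the outer one, and weight $2$ to each factor $\beta$.

Put $h=\sqrt t$. In a term with $n$ vertices, write the time intervals as $t\alpha_0,\dots,t\alpha_n$ and the vertices as $x+hz_1,\dots,x+hz_n$. By (A.1), a term of total weight $w$ becomes
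$$h^{w-3}\int\omega(h,x,z)\,B_0(x)B_1(x+hz_1)\cdots B_n(x+hz_n)\,dz.\tag{A.2}$$
Here $B_0$ is $1$ or $A_i$, and each of the other factors is $\beta$ or a component of $A$. The scalar kernel $\omega$ depends only on the metric. For $l\le3$ and $m\le k$ it satisfies
$$\int\sup_{h,x}|\partial_h^l\partial_x^m\omega|\,(1+|z|)^2\,dz\le\frac{C^{n+1}}{\Gamma(\frac{n+1}2)}.\tag{A.3}$$
To see this, note that each of the $n+1$ propagators carries at most one derivative, which costs a factor $\alpha_q^{-1/2}$. One of them has $\alpha_q\ge1/(n+1)$, and we bound it uniformly. We integrate the others over their increments. Their rapid decrease absorbs the powers of $z$, since each $z_q$ is a sum of these increments. Finally, the integral of $\prod\alpha_q^{-1/2}$ over the simplex is $\pi^{(n+1)/2}/\Gamma(\frac{n+1}2)$.

2) *Terms of weight other than one.* The term of weight $0$ is a multiple of the identity, which $\Pi$ annihilates.

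By (A.3), and because $H^k$ is an algebra, the integral in (A.2) is a $C^2$ function of $h\in[0,1]$ with values in $H^k$. The bounds are summable over all terms. The terms of weight $w\ge2$ therefore add up to $h^{-1}\Psi(h)$, with $\Psi$ bounded in $C^2([0,1],H^k)$. Taylor's formula gives
$$h^{-1}\Psi(h)=h^{-1}\Psi(0)+\Psi'(0)+O(h),$$
which has the required form.

3) *Terms of weight one.* We write $\omega(h,x,z)=\omega(0,x,z)+h\,\omega_1(h,x,z)$. The part containing $\omega_1$ is treated as in 2). What remains is the weight one term computed with the constant metric $g(x)$.

For a constant metric, in orthonormal coordinates and with $\sigma=u(t-u)/t$, we have
$$p_u(z)p_{t-u}(z)=(4\pi t)^{-2}p_\sigma(z),\qquad z_iz_l\,p_\sigma=4\sigma^2\partial_i\partial_lp_\sigma+2\sigma\delta_{il}\,p_\sigma.$$
The remaining term is
$$t\,p_t(0)A_i(x)-t\int_0^t\frac{du}{2u(t-u)}\int z_iz_l\,p_u(z)p_{t-u}(z)A_l(x+z)\,dz.$$
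By the two identities above it equals
$$\frac1{16\pi^2t}\int_0^1\Big[(1-G_\sigma)A_i-2\sigma g^{lm}(x)\,G_\sigma\partial_i\partial_lA_m\Big]d\alpha,\qquad\sigma=\alpha(1-\alpha)t.$$
Now $(1-G_\sigma)A_i=-\int_0^\sigma g^{lm}(x)\,G_{\sigma'}\partial_l\partial_mA_i\,d\sigma'$. Up to $O(h)$ in $H^k$, we may move $g^{lm}$ through $G$ and replace $G$ by the heat semigroup. This gives
$$\frac1{16\pi^2t}\int_0^1\Big[\int_0^\sigma e^{-\sigma'\Delta}\big(-g^{lm}\partial_l\partial_mA_i\big)d\sigma'-2\sigma e^{-\sigma\Delta}\big(g^{lm}\partial_i\partial_lA_m\big)\Big]d\alpha.\tag{A.4}$$

The bound on $d^*A$ shows that $g^{lm}\partial_i\partial_lA_m$ is bounded in $H^{k+1}$. Hence so is $j_i+g^{lm}\partial_l\partial_mA_i$. On bounded subsets of $H^{k+1}$ we have $e^{-\sigma\Delta}=1+O(h)$ in the $H^k$ norm. So (A.4) is the sum of $-\Lambda_tj_i$, a term independent of $t$, and a term which is $O(h)$ in $H^k$. The form $\Lambda_tj$ is already $\mathfrak g$-valued, so applying $\Pi$ completes the proof. ∎

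## Appendix B. Families of connections which leave every compact set

The use of mod $p$ Chern classes of the Dirac index to detect the topology of $\mathcal B$ is due to Atiyah and Jones [AJ].

**Proposition B.1**: For every compact set $\mathcal K\subset\mathcal B$ there are a finite complex $Z$ and a continuous map $f:Z\to\mathcal B^*$ which is not homotopic in $\mathcal B$ to a map into $\mathcal K$.

**Proof**: The oriented four-manifold $M$ has a spin$^c$ structure. The group $\mathcal G_0$ acts freely on $\mathcal A$, with local slices. The Dirac operators coupled to $\operatorname{ad}P\otimes\mathbb C$ therefore form a Fredholm family over $\mathcal B$ ([DK], Chapter 5). Every map $f$ from a compact space $Z$ to $\mathcal B$ has an index $\operatorname{ind}f\in K(Z)$, which is natural and homotopy invariant.

Over $\mathcal K$ the index has the form $[V]-[\mathbb C^m]$ for some vector bundle $V$. If $f$ is homotopic to a map into $\mathcal K$, then $c_l(\operatorname{ind}f)=0$ for all $l$ greater than the maximal rank of $V$. It is thus enough to find, for every large prime $p$, a map $f$ into $\mathcal B^*$ with $c_{p-1}(\operatorname{ind}f)\ne0$.

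Let $Z=S^{2p-3}\cup_pe^{2p-2}$. The group $\pi_{2p}(S^3)$ contains an element of order $p$ whose complex $e$-invariant has order $p$. It extends to a map from the suspension $\Sigma^3Z$ to $S^3$, and this map induces a surjection
$$\tilde K^1(S^3)\to\tilde K^1(\Sigma^3Z)=\tilde K(Z)=\mathbb Z/p$$
([A], §§8 and 12).

Choose a nontrivial homomorphism $S^3=SU(2)\to G$. Composed with the complexified adjoint representation, it represents $d$ times a generator of $\tilde K^1(S^3)$, with $d\neq0$. If $p$ does not divide $d$, the composite $\Sigma^3Z\to G\to U(\mathfrak g\otimes\mathbb C)$ defines a nonzero class $\xi\in\tilde K(Z)$.

This class is the pull-back of a multiple, prime to $p$, of the generator of $\tilde K(S^{2p-2})$. The top Chern class of that generator is $\pm(p-2)!$. Hence
$$c_{p-1}(\xi)\ne0\quad\text{in }H^{2p-2}(Z;\mathbb Z)=\mathbb Z/p.$$

We view the map $\Sigma^3Z\to G$ as a family of maps $\gamma_z:S^3\to G$, which we may take smooth. Trivialise $P$ near a small ball $B$ which avoids the base point, and reglue it along $\partial B$ by $\gamma_z$. Since $Z$ is connected, each $\gamma_z$ is null-homotopic. Each bundle $P_z$ so obtained is therefore isomorphic to $P$, compatibly with the fibre over the base point.

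Choose connections on the $P_z$, continuous in $z$, which agree outside a slightly larger ball $B'$ with a fixed connection having no nonzero parallel section of $\operatorname{ad}P$ there. Such a connection exists. Indeed, on another ball, take a connection which is trivial except on finitely many small disjoint balls. On these, let it be abelian and not flat, with values in the lines spanned by the vectors of a basis of $\mathfrak g$. A parallel section then commutes with all of $\mathfrak g$, so it vanishes.

We obtain a map $f:Z\to\mathcal B^*$. On $M\times Z$, the $K$-class of the complexified adjoint bundle differs from that of $\operatorname{ad}P\otimes\mathbb C$ by the product of $\pm\xi$ with the Bott class supported in $B'$. By the index theorem for families [AS], $\operatorname{ind}f=\pm\xi+\text{const}$. Hence $c_{p-1}(\operatorname{ind}f)\ne0$. ∎
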